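# The Euler Flow Is Poisson without Loss of Derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Poisson algebra of functions on the space of $H^s$ divergence free vector fields, $s>n/2+1$, on a compact Riemannian $n$-manifold with or without boundary. The time $t$ maps of the Euler equations preserve this algebra, and they preserve its Lie-Poisson bracket at every point. This removes the loss of two derivatives in the theorem of Vasylkevych and Marsden. The Poisson identity itself holds for all functions with a continuous $L^2$ gradient. On surfaces we obtain an invariant Poisson algebra, for all time, on the space of continuous vorticities, where the velocity need not be Lipschitz. For bounded vorticity we prove the Poisson identity on a time interval inversely proportional to the distance from the vorticity to the continuous functions. An example shows that this interval is optimal up to a constant.

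## 1. Introduction

A Poisson structure should provide an algebra of observables on which the dynamics acts by automorphisms. For a nonlinear PDE the bracket is usually easy to write down, but the algebra is hard to find. Each bracket costs a derivative, and so does each differentiation of the flow with respect to the data. The Euler equations of an ideal fluid show both difficulties. Their formal Lie-Poisson structure goes back to Arnold [1966] and Marsden and Weinstein [1983]. Their flow $F_t$ on $H^s$ is continuous (Ebin and Marsden [1970]), but it can be nowhere differentiable (Inci and Li [2018]).

Vasylkevych and Marsden [2005] used the smooth Lagrangian flow to prove
$$\{f\circ F_t,g\circ F_t\}=\{f,g\}\circ F_t \tag{1.1}$$
for functions whose gradients are $C^k$ maps $H^s\to H^s$, where $s>n/2+1$. They obtain (1.1) at points of $H^{s+2}$ and the Jacobi identity at points of $H^{s+1}$. Their class of functions is not closed under the bracket. Gay-Balmaz and Ratiu [2005, 2007] carried this theory, with a loss of derivatives, to the averaged Euler equations and to reduction by stages. Kolev [2007] treats the bracket on $C^\infty$ velocity fields. For bounded vorticity there are continuity and Hölder estimates for the solution map (Yudovich [1963], Nguyen [2021], Drivas and La [2025]), but we know of no version of (1.1).

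*Our aim is to remove the loss of derivatives and to determine how far below Lipschitz velocities the Poisson property extends.* We work on $H^s$ in any dimension and on continuous vorticities in dimension two. On both spaces we construct a Poisson algebra containing the energy and all linear functions with smooth gradient (Theorem 4.3). We prove (1.1) at every point, for functions whose gradients lie only in Lebesgue spaces (Theorem 5.3), and we show that the flow preserves the algebra (Theorem 5.4). For bounded vorticity $\omega$ and gradients in $L^p$, we prove (1.1) when
$$|t|\operatorname{dist}_{L^\infty}(\omega,C(M))<c\left(\tfrac12-\tfrac1p\right).$$
On the torus, the statement is false with $5$ in place of $c$, for every $p>2$ (Theorems 6.1 and 6.2).

Several ingredients have earlier sources. Specifying a Poisson structure by a subalgebra of functions is the viewpoint of Neeb, Sahlmann and Thiemann [2014]. Our algebra is suggested by the one that Vasylkevych and Marsden define on the Lagrangian side. The div-curl estimates for iterated material derivatives follow the pattern of Kato [2000] and Sueur [2011]. The cancellation in the operator $B$ below appears in Constantin [2001], and the boundedness of Arnold's curvature on $H^s$ is due to Misiołek [1993]. Transport estimates that lose regularity in time originate with Bahouri and Chemin [1994]. The closest to ours are those of Bruè and Nguyen [2021] for scalar transport. Our equation is nonlocal, and we treat it by the iteration of Ovsyannikov [1965] in the scale of Lebesgue spaces. The example uses the steady flow of Bahouri and Chemin; compare Jeong [2021].

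We collect the background in §2 and derive the identities for smooth solutions in §3. The algebra is built in §4, and the flow is studied in §5. Bounded vorticity is the subject of §6, and §7 lists some remaining questions.

## 2. Phase Spaces for the Euler Equations

Let $M$ be a smooth, compact, connected, oriented Riemannian $n$-manifold, $n\ge2$, possibly with boundary. Let $\nu$ be a smooth extension of the unit normal and $\mathrm{Rm}$ the curvature tensor. We write $a\cdot b$ for the pointwise inner product, $\langle a,b\rangle=\int_M a\cdot b$, and $A*C$ for any linear combination of contractions of $A\otimes C$.

Let $E$ be the space of smooth divergence free vector fields tangent to $\partial M$, and let $P$ be the Leray projection. A subscript $\sigma$ denotes the closure of $E$ in a function space. A map between spaces of smooth fields is called *smooth* if it takes smooth finite-parameter families to smooth families.

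Define $(\nabla u)^Ta$ by $((\nabla u)^Ta)\cdot b=a\cdot\nabla_bu$. Put
$$\omega_u=du^\flat,\qquad J_ua=\nabla_au-(\nabla u)^Ta,\qquad \Omega_u(a,b)=\int_M\omega_u(a,b)=\langle J_ua,b\rangle,$$
$$\Lambda_ua=-PJ_ua,\qquad B(a,b)=P\big((\nabla b)^Ta\big).$$
The operator $J_u$ is skew, and for $u,a,b\in E$ integration by parts gives
$$\Omega_u(a,b)=\langle a,\Lambda_ub\rangle=-\langle u,[a,b]\rangle. \tag{2.1}$$
The Euler equations are $\partial_tu=-P\nabla_uu=\Lambda_uu$. We write $u_t=F_tu$ for the solution with initial value $u$, and $\eta_t$ for its particle flow.

**Hodge Theory.** We use the following standard facts (Schwarz [1995]). Let $1<p<\infty$ and $k\ge 0$. The projection $P$ is bounded on $W^{k,p}$. The curl free elements of $E$ have a finite orthonormal basis $(h_l)$. There is a Biot-Savart operator $\mathcal B$, bounded from $W^{k,p}$ two-forms to $W^{k+1,p}_\sigma$, such that
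$$PA=\mathcal B\,dA^\flat+\sum_l\langle A,h_l\rangle h_l. \tag{2.2}$$
If $\rho$ is a function on $M$ with $\rho=A\cdot\nu$ on $\partial M$, then
$$\|A\|_{W^{1,p}}\le C_p\Big(\|dA^\flat\|_{L^p}+\|\operatorname{div}A\|_{L^p}+\|\rho\|_{W^{1,p}}+\sum_l|\langle A,h_l\rangle|\Big). \tag{2.3}$$
The same statements hold with $H^s,H^{s-1}$ in place of $W^{1,p},L^p$. By interpolation, the norms of $P$ and $\mathcal B$ are locally bounded in $p$.

**Sobolev Data.** Throughout, $s>n/2+1$. The volume preserving $H^s$ diffeomorphisms form a topological group $\mathcal D^s_\mu$, which acts continuously on $H^{s-1}$ tensor fields by push-forward.

**Proposition 2.1** (Ebin and Marsden [1970]). *The Euler equations define a local flow on $H^s_\sigma$ with open domain in $\mathbb R\times H^s_\sigma$. Both $F_tu\in H^s_\sigma$ and $\eta_t\in\mathcal D^s_\mu$ depend continuously on $(t,u)$. Data in $E$ remain in $E$ throughout their lifespan, and the resulting local flow on $E$ is smooth.*

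**Bounded and Continuous Vorticity.** Consider time dependent fields, tangent to the boundary, that satisfy
$$\|u_t\|_{W^{1,r}}\le \alpha+\beta r\qquad(1\le r<\infty) \tag{2.4}$$
on a compact time interval, with fixed $\alpha,\beta$. By Morrey's inequality they are uniformly log-Lipschitz. By Osgood's lemma their flows and inverse flows are equicontinuous, and converge uniformly whenever the fields do.

Now let $n=2$ and identify two-forms with functions. Set
$$\mathcal Y=\{u\in H^1_\sigma:\omega_u\in L^\infty\},\qquad \mathcal C=\{u\in\mathcal Y:\omega_u\in C(M)\},$$
with the norm $\|u\|_{L^2}+\|\omega_u\|_{L^\infty}$. We say that $u_j\to u$ *boundedly* if the sequence is bounded in $\mathcal Y$ and converges in $H^1$.

**Proposition 2.2** (Yudovich [1963]; see Taylor [2011, Ch. 17] for the Riemannian setting). *For $1\le r<\infty$,*
$$\|\mathcal B\zeta\|_{W^{1,r}}\le C_M\,r\,\|\zeta\|_{L^\infty}. \tag{2.5}$$
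*Every $u\in\mathcal Y$ generates a unique global solution with bounded vorticity, which is smooth if $u$ is. Energy is conserved, $\eta_t$ preserves area, and $\omega_{u_t}=\omega_u\circ\eta_t^{-1}$. If $u_j\to u$ boundedly, then $F_tu_j\to F_tu$ in $L^2$, locally uniformly in $t$.*

In the last statement (2.4) holds uniformly, so the velocities and the flows converge uniformly. The formula for $\omega_{u_t}$ and (2.2) then give $F_tu_j\to F_tu$ in every $W^{1,r}$, $r<\infty$, locally uniformly in $t$. They also show that $F$ is a continuous flow on $\mathcal C$.

Let $e^{\varepsilon\Delta}$ be the Neumann heat semigroup. The field
$$u^\varepsilon=\mathcal Be^{\varepsilon\Delta}\omega_u+\sum_l\langle u,h_l\rangle h_l\in E \tag{2.6}$$
has vorticity $e^{\varepsilon\Delta}\omega_u$. It converges to $u$ boundedly, and in norm if $u\in\mathcal C$.

**The Bracket.** From now on $\mathcal X$ is one of two phase spaces, each with two auxiliary spaces of tensor fields:

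| $\mathcal X$ | $W$ | $L$ |
|---|---|---|
| $H^s_\sigma$, any $n$ | $H^s$ | $H^{s-1}$ |
| $\mathcal C$, $n=2$ | $\bigcap_{p<\infty}W^{1,p}$ | $\bigcap_{p<\infty}L^p$ |

In both cases $W\subset L$ are Fréchet algebras under pointwise products, $\nabla:W\to L$ is continuous, and $\mathcal X\subset W_\sigma$. The space $E$ is dense in both $\mathcal X$ and $W_\sigma$.

Let $U$ be open in $\mathcal X$ or $\mathcal Y$, and let $2\le p\le\infty$. We write $f\in C^1_p(U)$ if $f\in C^1(U)$ and $df(u)v=\langle\delta f(u),v\rangle$ for a continuous map $\delta f:U\to L^p\cap L^2_\sigma$. For $f,g\in C^1_2(U)$ define
$$\{f,g\}(u)=\Omega_u(\delta f(u),\delta g(u)).$$
This is the bracket $\{\cdot,\cdot\}_+$ of Vasylkevych and Marsden. It is a continuous function of $u$, because the norm of the phase space controls $\|\omega_u\|_{L^\infty}$. We write $H(u)=\frac12\langle u,u\rangle$ and $\ell_a(u)=\langle a,u\rangle$.

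**Lemma 2.3.** *Let $U\subset\mathcal X$ be open, and let $f:U\to\mathbb R$ and $y:U\to L^p_\sigma$ be continuous. Suppose that $\frac{d}{d\varepsilon}\big|_0f(u+\varepsilon v)=\langle y(u),v\rangle$ for all $u\in U\cap E$ and $v\in E$. Then $f\in C^1_p(U)$ and $\delta f=y$.*

*Proof.* In a ball contained in $U$, the identity
$$f(v)-f(u)=\int_0^1\langle y(u+\lambda(v-u)),v-u\rangle\,d\lambda \tag{2.7}$$
holds for smooth $u,v$. By density it holds for all $u,v$ in the ball. ∎

We also use the following *extension principle*. A map from a dense subset of a metric space into a complete metric space extends continuously if it takes every sequence that converges in the larger space to a convergent sequence.

## 3. Motivation: The Smooth Case

For smooth solutions, (1.1) follows from a classical computation with the adjoint of the linearized Euler equation,
$$\partial_tz+[u_t,z]+PJ_{u_t}z=0,\qquad\text{equivalently}\qquad \partial_tz+P\nabla_{u_t}z=B(z,u_t). \tag{3.1}$$
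Let $u\in E$. The substitution $z=\eta_{t*}y$ turns (3.1) into a linear ODE whose coefficient is bounded on every $H^k_\sigma$. Hence (3.1) has a propagator $S(t,\tau;u):E\to E$, taking $z(\tau)$ to $z(t)$. Differentiating the ODE with respect to parameters shows that $S$ is smooth in all its arguments. We abbreviate $S_t=S(t,0;u)$.

**Lemma 3.1.** *For $u,v,a,b\in E$,*
$$\langle dF_t(u)v,S_ta\rangle=\langle v,a\rangle, \tag{3.2}$$
$$\Omega_{u_t}(S_ta,S_tb)=\Omega_u(a,b), \tag{3.3}$$
$$dF_t(u)\Lambda_ub=\Lambda_{u_t}S_tb. \tag{3.4}$$

*Proof.* Write $z=S_ta$, $z'=S_tb$ and $J=J_{u_t}$. The variation $v_t=dF_t(u)v$ satisfies $\partial_tv_t=-P(Jv_t+J_{v_t}u_t)$. By (2.1) and the skewness of $J$,
$$\frac d{dt}\langle v_t,z\rangle=\langle v_t,\,Jz+[u_t,z]+\partial_tz\rangle=0.$$
This is (3.2). Next, $(\partial_t+\mathcal L_{u_t})\omega_{u_t}=0$ and $(\partial_t+\mathcal L_{u_t})z=-PJz$, where $\mathcal L$ is the Lie derivative. Therefore
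$$\frac d{dt}\Omega_{u_t}(z,z')=\langle PJz,Jz'\rangle-\langle Jz,PJz'\rangle=0,$$
which is (3.3). Finally, pair both sides of (3.4) with $S_ta$. By (3.2) and (3.3), both give $\Omega_u(a,b)$. Since $S_t$ is onto, (3.4) follows. ∎

Thus the gradient of $f\circ F_t$ should be $S(0,t;u)\,\delta f(u_t)$. Two things are needed for rough $u$: a class of functions that is closed under the bracket, and control of $S$ that requires no extra regularity of $u$.

## 4. A Poisson Algebra of Observables

The bracket differentiates a function only in the directions $\Lambda_uw$. We combine such a derivative with transport along $w$, and ask for regularity of the combination only.

**Material Derivatives.** Let $U\subset\mathcal X$ be open. An *operator over $U$* is a smooth map $A(u;w_1,\dots,w_k)$, with $k\ge0$, from $(U\cap E)\times E^k$ to the smooth tensor fields of some type, which is linear in each $w_i$. Numbers are regarded as constant functions on $M$. Define a new operator by
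$$(DA)(u;w,w_1,\dots,w_k)=d_uA\,[\Lambda_uw]+\nabla_wA-\sum_iA(u;\dots,P\nabla_ww_i,\dots).$$
In the first two terms $A$ is evaluated at $(u;w_1,\dots,w_k)$, and $d_u$ is the derivative in $u$. If $A$ takes values in $E$, put $\bar DA=PDA$.

The basic examples are fixed smooth tensor fields and
$$\iota(u;a)=a,\qquad \mathbf u(u)=u,\qquad \Pi(a,b)=(1-P)\nabla_ab,$$
$$\mathcal R(a,b)c=P\nabla_aP\nabla_bc-P\nabla_bP\nabla_ac-P\nabla_{[a,b]}c.$$
In products and substitutions, different operators have separate linear arguments, which may be permuted. The following rules come directly from the definition.

* **(R1)** $D$ is a derivation for contracted products, and $DT=\iota*\nabla T$ for a fixed tensor field $T$. Since $w\in E$, $D$ commutes with integration of scalars over $M$ and preserves vanishing on $\partial M$.
* **(R2)** $D\nabla A=\nabla DA+\nabla\iota*\nabla A+\mathrm{Rm}*\iota*A$. This is the commutator of $\nabla_w$ with $\nabla$.
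* **(R3)** If an $E$-valued operator $C$ is substituted into a linear argument of $A$, then $D[A(C)](w)=(DA)(w,C)+A(\bar DC(w))$. The other arguments are suppressed.
* **(R4)** $D\iota=\Pi$ and $D\mathbf u(w)=\Pi(w,u)+B(w,u)$. For $E$-valued $C$, we have $DC(w)=\bar DC(w)+\Pi(w,C)$.

Write $A\in\mathscr W^m$ if, for $0\le j\le m$, the operator $D^jA$ extends to a continuous map $U\times W_\sigma^{k+j}\to W$. Define $\mathscr L^m$ in the same way, with values in $L$. Call $A$ *regular* if it belongs to every $\mathscr W^m$.

By (R1), both classes are closed under contracted products, and integration maps scalars in $\mathscr L^m$ into $\mathscr W^m$. If $\iota\in\mathscr W^m$, then all fixed tensor fields belong to $\mathscr W^m$.

**Lemma 4.1.** *Suppose that $\iota\in\mathscr W^m$.*

1. *If $A\in\mathscr W^m$, then $\nabla A\in\mathscr L^m$.*
2. *Let $A$ be vector valued. Suppose that $dA^\flat$, $\operatorname{div}A$ and all $\langle A,h_l\rangle$ belong to $\mathscr L^m$, and that $A\cdot\nu=\rho$ on $\partial M$ for some $\rho\in\mathscr W^m$. Then $A\in\mathscr W^m$.*

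*Proof.* By (R1), (R2) and induction on $j$, the difference $D^j\nabla A-\nabla D^jA$ is a sum of contracted products of fixed tensor fields and the operators
$$D^i\iota,\quad\nabla D^i\iota,\quad D^iA,\quad\nabla D^iA\qquad(i<j).$$
This proves (1).

For (2), let $j\le m$ and assume that $D^iA\in\mathscr W^0$ for all $i<j$. The difference above then belongs to $\mathscr L^0$. Hence so do $d(D^jA)^\flat$ and $\operatorname{div}D^jA$. Applying $D^j$ to $\langle A,h_l\rangle$ shows that $\langle D^jA,h_l\rangle\in\mathscr L^0$. Applying $D^j$ to $A\cdot\nu-\rho$ shows that $D^jA\cdot\nu$ agrees on $\partial M$ with an element of $\mathscr W^0$.

Now take a sequence of smooth arguments converging in $U\times W_\sigma^{k+j}$. By (2.3) applied to differences, the values of $D^jA$ form a Cauchy sequence in $W$. The extension principle gives $D^jA\in\mathscr W^0$. ∎

**Proposition 4.2.**

1. *If $A$ and $C$ are regular and vector valued, then $PA$ and $B(A,C)$ are regular.*
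2. *Substituting a regular $E$-valued operator into a linear argument of a regular operator gives a regular operator.*
3. *Fixed tensor fields and the operators $\iota$, $\Pi$, $\mathbf u$, $\mathcal R$ and $\Omega_u(a,b)$ are regular.*
4. *An $E$-valued operator $A$ is regular if and only if $\bar D^jA\in\mathscr W^0$ for all $j\ge0$.*

*Proof.* We begin with $\iota$ and $\Pi$. Clearly $\iota\in\mathscr W^0$. Suppose that $\iota\in\mathscr W^m$. The field $\Pi(a,b)$ is a gradient, so it is curl free and orthogonal to each $h_l$. Moreover,
$$\operatorname{div}\Pi(a,b)=\operatorname{tr}(\nabla a\,\nabla b)+\operatorname{Ric}(a,b),\qquad \Pi(a,b)\cdot\nu=-b\cdot\nabla_a\nu\ \text{ on }\partial M.$$
Lemma 4.1 gives $\Pi\in\mathscr W^m$, and (R4) gives $\iota\in\mathscr W^{m+1}$. Thus $\iota$, $\Pi$ and fixed tensor fields are regular.

(1) Both $PA$ and $B(A,C)$ are divergence free and tangent to the boundary. The field $PA$ has the same curl and the same harmonic components as $A$. In the curl of $B$, the second derivatives occur only as a commutator, so
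$$dB(A,C)^\flat=\nabla A*\nabla C+\mathrm{Rm}*A*C,\qquad\langle B(A,C),h_l\rangle=\langle A,\nabla_{h_l}C\rangle. \tag{4.1}$$
Lemma 4.1 applies in both cases. In particular, $\bar D$ preserves regularity.

(2) The substituted operator belongs to $\mathscr W^0$, being a composition of continuous maps. By (R3) and (1), applying $D$ to it gives a sum of operators of the same kind.

(3) We have $\mathbf u\in\mathscr W^0$. By (R3) and (R4), each $D^j\mathbf u$ is a sum of regular operators with $\mathbf u$ substituted into one argument. Hence $\mathbf u$ is regular. By Lemma 4.1(1), so is $\Omega_u(a,b)=\int_M du^\flat(a,b)$. For a function $\phi$ we have $P\nabla_a\nabla\phi=-B(\nabla\phi,a)$. Therefore
$$\mathcal R(a,b)c=P\big(\mathrm{Rm}(a,b)c\big)+B(\Pi(b,c),a)-B(\Pi(a,c),b),$$
which is regular by (1).

(4) Necessity follows from (1). Conversely, by (R3) and (R4), each $D^jA$ is a sum of regular operators with some $\bar D^iA$ substituted into one argument. These belong to $\mathscr W^0$. ∎

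**The Algebra.** Let $\mathcal A(U)$ consist of those $f\in C^1_2(U)$ for which the restriction of $\delta f$ to $U\cap E$ is a regular $E$-valued operator. For such $f$, the gradient is a continuous map $U\to W_\sigma$.

**Theorem 4.3.** *The space $\mathcal A(U)$ contains $H$ and all $\ell_a$ with $a\in E$. If $f_1,\dots,f_m\in\mathcal A(U)$ and $\Phi\in C^\infty(\mathbb R^m)$, then $\Phi(f_1,\dots,f_m)\in\mathcal A(U)$. The space $\mathcal A(U)$ is closed under $\{\cdot,\cdot\}$ and is a Poisson algebra. In particular, the Jacobi identity holds at every point of $U$.*

*Proof.* The gradients of $H$ and $\ell_a$ are $\mathbf u$ and $a$, which are regular. Each $f\in\mathcal A(U)$ is itself a regular scalar operator, since $Df(w)=\Omega_u(\delta f,w)$. By the chain rule, every smooth function of $f_1,\dots,f_m$ is then a regular scalar operator. Hence the gradient $\sum_i\partial_i\Phi(f_1,\dots,f_m)\,\delta f_i$ is regular.

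Let $f,g,h\in\mathcal A(U)$ have gradients $a,b,c$. At a smooth point $u$, the Hessians $d_ua$ and $d_ub$ are symmetric. Differentiating $\Omega_u(a,b)$ in a smooth direction and using (2.1), we find that the gradient of $\{f,g\}$ is
$$-[a,b]+d_ua[\Lambda_ub]-d_ub[\Lambda_ua]=(Da)(b)-(Db)(a). \tag{4.2}$$
The left side takes values in $E$, and the right side is regular. Lemma 2.3 gives $\{f,g\}\in\mathcal A(U)$.

Bilinearity, antisymmetry and the Leibniz rule are immediate. At smooth points, pairing (4.2) with $\Lambda_uc$ gives
$$\{\{f,g\},h\}=\langle u,[[a,b],c]\rangle+d^2f(\Lambda_ub,\Lambda_uc)-d^2g(\Lambda_ua,\Lambda_uc).$$
In the cyclic sum the Hessian terms cancel in pairs. The remaining terms cancel by the Jacobi identity for vector fields. The cyclic sum is continuous on $U$, so it vanishes everywhere. ∎

## 5. Poisson Properties of the Euler Flow

**Convergence of Propagators.** Let $I$ be a compact interval containing $0$. We say that linear maps $S_j(t,\tau)$, for $t,\tau\in I$, *converge from $Y$ to $Y'$* if they are uniformly bounded from $Y$ to $Y'$ and $S_j(\cdot,\cdot)y$ converges in $C(I^2;Y')$ for every $y\in Y$. The convergence is then uniform for $y$ in compact sets. It is therefore preserved by composition and by integration in time.

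**Proposition 5.1.** *There are constants $\kappa_p$, depending only on $M$ and $p$ and nondecreasing in $p$, with the following property. Let $u_j\in E$. Suppose that the solutions $F_tu_j$ satisfy (2.4) on $I$ with the same $\alpha,\beta$, and converge in $C(I;W^{1,r})$ for every $r<\infty$. If $2\le q<p<\infty$ and*
$$\kappa_p\,\beta\,|I|<\theta:=\frac1q-\frac1p, \tag{5.1}$$
*then $S(t,\tau;u_j)$ converges from $L^p_\sigma$ to $L^q_\sigma$, and from $W^{1,p}_\sigma$ to $W^{1,q}_\sigma$.*

*Proof.* We write (3.1) in the form
$$\partial_ty+\nabla_{u_t}y=K(u_t)y. \tag{5.2}$$
For the first assertion, take $y=z$ and $K(u)z=\nabla_zu-PJ_uz$.

For the second, take $y=(z,\zeta)$ with $\zeta=dz^\flat$. Applying $d$ to the second form of (3.1) and using (4.1) gives the additional equation
$$\partial_t\zeta+\nabla_{u_t}\zeta=\nabla u_t*\nabla\Big(\mathcal B\zeta+\sum_l\langle z,h_l\rangle h_l\Big)+\mathrm{Rm}*u_t*z.$$
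By (2.3), the $L^p$ norm of this pair is equivalent to $\|z\|_{W^{1,p}}$.

In both cases $K(u)y$ is bilinear in $(u,y)$ and is defined for arbitrary $y$, without constraints. Hölder's inequality and the bounds on $P$ and $\mathcal B$ give a constant $\kappa_p$ such that
$$\|K(u)y\|_{L^{q_1}}\le\frac{\kappa_p}{e}\,\|u\|_{W^{1,r}}\|y\|_{L^{p_1}},\qquad 2\le q_1<p_1\le p,\quad\frac1r=\frac1{q_1}-\frac1{p_1}. \tag{5.3}$$

Let $V_j(t,\tau)$ be the propagator of the left side of (5.2) for the solution $F_tu_j$. It acts by parallel transport along particle paths, so it is an isometry of every Lebesgue space. The paths and their velocities converge uniformly, and hence so do the parallel transports. Thus $V_j(t,\tau)y$ converges uniformly when $y$ is continuous. By density, $V_j$ converges from $L^{p_1}$ to itself for every finite $p_1$.

Put $K_j(t)=K(F_tu_j)$. Iterating Duhamel's formula expands the propagator of (5.2) as $V_j(t,\tau)$ plus the terms
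$$\int V_j(t,t_k)K_j(t_k)V_j(t_k,t_{k-1})\cdots K_j(t_1)V_j(t_1,\tau)\,dt_1\cdots dt_k,\qquad k\ge1, \tag{5.4}$$
where the times are ordered between $\tau$ and $t$. Divide the interval from $1/p$ to $1/q$ into $k$ equal steps, and use (5.3) with $r=k/\theta$ at each step. The norm of (5.4) from $L^p$ to $L^q$ is at most
$$\frac1{k!}\Big(\frac{\kappa_p|I|}{e}\Big)^k\Big(\alpha+\frac{\beta k}\theta\Big)^k\le\Big(\kappa_p|I|\Big(\frac\alpha k+\frac\beta\theta\Big)\Big)^k.$$
By (5.1) this is summable, and it is independent of $j$. For a smooth solution $y$, the remainder after $k$ iterations obeys the same bound multiplied by $\sup_I\|y\|_{L^p}$. So the series does represent the solution.

For fixed $k$, each factor in (5.4) converges between the corresponding Lebesgue spaces as $j\to\infty$. Hence each term converges from $L^p$ to $L^q$, and so does the sum. ∎

**Corollary 5.2.** *Let $u_j\in E$ converge in $\mathcal X$ to $u$, and suppose that $F_tu$ exists on $I$. For all $2\le q<p<\infty$, the maps $S(t,\tau;u_j)$ converge from $L^p_\sigma$ to $L^q_\sigma$ and from $W^{1,p}_\sigma$ to $W^{1,q}_\sigma$. If $\mathcal X=H^s_\sigma$, they also converge from $L^p_\sigma$ to itself for $2\le p<\infty$, and from $H^s_\sigma$ to itself.*

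*Proof.* After discarding finitely many terms, $F_tu_j\to F_tu$ in $C(I;\mathcal X)$. The set of all $F_tu_j$ is therefore relatively compact in $\mathcal X$. For any $\varepsilon>0$, it is covered by finitely many $\varepsilon$-balls with centers in $E$. Since $\|v\|_{W^{1,r}}\le Cr\|v\|_{\mathcal X}$, we obtain (2.4) with $\beta=C\varepsilon$ and some $\alpha$. Thus (5.1) can always be arranged.

Let $\mathcal X=H^s_\sigma$. The solutions converge in $C(I;C^1)$, so the maps $K_j(t)$ converge in operator norm on $L^p$. The term (5.4) then has norm at most $C^k/k!$ on $L^p$, and the previous argument applies with $q=p$.

For the last assertion, take $y=(z,\zeta)$ and replace $\nabla_{u_t}$ in (5.2) by the Lie derivative. This changes $K$ by terms $\nabla u*y$. Since $H^{s-1}$ is an algebra, the new $K$ is a bounded bilinear map $H^s\times H^{s-1}\to H^{s-1}$. The new $V_j$ is push-forward by the particle flow, which converges from $H^{s-1}$ to itself by Proposition 2.1. Again (5.4) has norm at most $C^k/k!$, now on $H^{s-1}$, and each term converges. ∎

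By the extension principle, $S(t,\tau;u)$ is now defined for every $u\in\mathcal X$ whose solution exists on $I$. The map $(u,w)\mapsto S(t,\tau;u)w$ is continuous between each pair of spaces in the corollary, uniformly in $t$ and $\tau$. In particular, for both phase spaces it is continuous with $w$ and its image in $W_\sigma$.

**The Flow Is Poisson.** For an open set $U\subset\mathcal X$, let $F_t^{-1}U$ be the open set of data whose solution exists up to time $t$ and lies in $U$ at that time.

**Theorem 5.3.** *Let $2\le q<p<\infty$; if $\mathcal X=H^s_\sigma$, also allow $q=p\ge2$. If $f,g\in C^1_p(U)$, then $f\circ F_t$ and $g\circ F_t$ belong to $C^1_q(F_t^{-1}U)$, and*
$$\{f\circ F_t,g\circ F_t\}=\{f,g\}\circ F_t$$
*at every point of $F_t^{-1}U$. If $\delta f$ is continuous into $W_\sigma$, then so is $\delta(f\circ F_t)$.*

*Proof.* Set
$$y(u)=S(0,t;u)\,\delta f(F_tu). \tag{5.5}$$
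This is continuous into $L^q_\sigma$, and into $W_\sigma$ if $\delta f$ is. For smooth $u$ and $v$, the curve $\varepsilon\mapsto F_t(u+\varepsilon v)$ is smooth in $\mathcal X$. The chain rule and (3.2), extended to $L^p_\sigma$ by density, give
$$\frac d{d\varepsilon}\Big|_0f(F_t(u+\varepsilon v))=\langle\delta f(F_tu),dF_t(u)v\rangle=\langle y(u),v\rangle.$$
By Lemma 2.3, $f\circ F_t$ belongs to $C^1_q$ and has gradient $y$.

By (3.3), the identity
$$\Omega_u\big(S(0,t;u)a,\,S(0,t;u)b\big)=\Omega_{F_tu}(a,b) \tag{5.6}$$
holds for smooth $u,a,b$. Both sides are continuous on $F_t^{-1}U\times L^p_\sigma\times L^p_\sigma$, so it holds on that whole set. Take $a=\delta f(F_tu)$ and $b=\delta g(F_tu)$. ∎

**Remark.** The class $\mathcal K^{k,s}$ of Vasylkevych and Marsden is contained in $C^1_2(H^s_\sigma)$. Theorem 5.3 therefore gives their identity on $H^s$ instead of $H^{s+2}$. It also shows that the gradient of $f\circ F_t$ remains in $H^s$ at every point of $H^s$.

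**Invariance of the Algebra.** We can now prove the main result.

**Theorem 5.4.** *Let $\mathcal X=H^s_\sigma$ with $s>n/2+1$, or let $n=2$ and $\mathcal X=\mathcal C$. For every open $U\subset\mathcal X$ and every $T$, composition with $F_T$ is a homomorphism of Poisson algebras*
$$\mathcal A(U)\to\mathcal A(F_T^{-1}U).$$
*For $f\in\mathcal A(U)$ and any solution in $U$, the function $t\mapsto f(u_t)$ is $C^\infty$ and satisfies*
$$\frac d{dt}f(u_t)=\{f,H\}(u_t). \tag{5.7}$$
*In particular, the Euler flow acts on $\mathcal A(\mathcal C)$ as a one-parameter group of Poisson automorphisms.*

*Proof.* Equation (5.7) holds for smooth solutions, and its integrated form passes to the limit. Since $\{f,H\}\in\mathcal A(U)$, it can be iterated. By Theorem 5.3, it remains to prove that $y=\delta(f\circ F_T)$ is regular. By (5.5), $y$ is smooth and $E$-valued on smooth data.

Let $I$ be the interval between $0$ and $T$, and let $U'=F_T^{-1}U$. Consider $E$-valued operators $Z(t,u;w_1,\dots,w_k)$ over $U'$ that depend smoothly on $t\in I$. With $z=S_tw$, define
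$$(\hat DZ)(t,u;w,w_1,\dots,w_k)=d_uZ\,[\Lambda_uw]+P\nabla_zZ-\sum_iZ(t,u;\dots,P\nabla_ww_i,\dots).$$
At $t=0$ this is $\bar D$. For $E$-valued operators $A$ and $C$ there are two chain rules:
$$\hat D\big[A(u_t;Z^1,\dots,Z^m)\big](w)=(\bar DA)(u_t;z,Z^1,\dots,Z^m)+\sum_iA(u_t;\dots,\hat DZ^i(w),\dots), \tag{5.8}$$
$$\hat D[Z(C)](w)=(\hat DZ)(w,C)+Z(\bar DC(w)). \tag{5.9}$$
For (5.8), use $d_uu_t[\Lambda_uw]=\Lambda_{u_t}z$ from (3.4), and add and subtract the terms $A(u_t;\dots,P\nabla_zZ^i,\dots)$. Formula (5.9) is verified in the same way as (R3).

Let $N=\partial_t+P\nabla_{u_t}$. The last sum in the definition of $\hat D$ commutes with $N$. By (3.4) and (3.1),
$$d_uu_t[\Lambda_uw]-\partial_tz=[u_t,z].$$
Consequently,
$$\hat DNZ-N\hat DZ=P\nabla_{[u_t,z]}Z+P\nabla_zP\nabla_{u_t}Z-P\nabla_{u_t}P\nabla_zZ=\mathcal R(z,u_t)Z. \tag{5.10}$$

Put $Z_0(t,u;w)=S_tw$ and $Z_k=\hat D^kZ_0$.

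**Lemma 5.5.** *Each $Z_k$ extends to a continuous map $U'\times W_\sigma^{k+1}\to C(I;W_\sigma)$.*

*Proof.* The case $k=0$ follows from Corollary 5.2. By Proposition 4.2, the operators
$$A_0(u;a)=B(a,u),\qquad A_1(u;a,c)=\mathcal R(a,u)c$$
are regular over $\mathcal X$. Define $G_k$ by
$$NZ_k=B(Z_k,u_t)+G_k.$$
Then $G_0=0$ by (3.1). Applying $\hat D$ and using (5.8) and (5.10), we get
$$G_{k+1}=\hat DG_k+(\bar DA_0)(u_t;Z_0,Z_k)-A_1(u_t;Z_0,Z_k).$$
By induction and (5.8), $G_k$ is a finite sum of terms $A(u_t;Z_{i_1},\dots,Z_{i_m})$, where $A$ is regular and $E$-valued and all the indices are less than $k$.

Since $\bar D\iota=0$, we have $Z_k=0$ at $t=0$ for $k\ge1$. Therefore
$$Z_k(t)=\int_0^tS(t,\tau;u)\,G_k(\tau)\,d\tau.$$
Assume the lemma for indices below $k$, and take smooth arguments converging in $U'\times W_\sigma^{k+1}$. Then $G_k$ converges in $C(I;W_\sigma)$. By Corollary 5.2, so does $Z_k$. The extension principle completes the induction. ∎

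Returning to the theorem, apply $\hat D^k$, at time $T$, to the identity
$$Z_0(T,u;y(u))=\delta f(u_T).$$
By (5.8), the right side becomes a sum of terms $(\bar D^m\delta f)(u_T;Z_{i_1},\dots,Z_{i_m})$. These belong to $\mathscr W^0$ by Lemma 5.5. By (5.9), the left side becomes $S_T\bar D^ky$ plus terms $Z_i(T,u;\dots,\bar D^{k-i}y)$ with $1\le i\le k$.

If $\bar D^jy\in\mathscr W^0$ for all $j<k$, it follows that $S_T\bar D^ky\in\mathscr W^0$. Applying $S(0,T;u)$, which is jointly continuous on $W_\sigma$, gives $\bar D^ky\in\mathscr W^0$. By induction and Proposition 4.2(4), $y$ is regular. ∎

## 6. Flows with Bounded Vorticity

Let $n=2$. Smooth fields are not dense in $\mathcal Y$, and the loss of integrability in Proposition 5.1 can no longer be made arbitrarily small. It is governed by
$$d(u)=\operatorname{dist}_{L^\infty}(\omega_u,C(M)).$$
For $2<p\le\infty$ put $\theta_p=\frac12-\frac1p$. Call $f\in C^1_p(\mathcal Y)$ *$p$-admissible* if $\delta f(u_j)\to\delta f(u)$ in $L^p$ whenever $u_j\to u$ boundedly. By (2.7), $f(u_j)\to f(u)$ as well. Examples are the energy and smooth functions of finitely many $\ell_w$ with $w\in L^p\cap L^2_\sigma$.

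**Theorem 6.1.** *There is a constant $c>0$, depending only on $M$, with the following property. If $f$ and $g$ are $p$-admissible, then on the open set*
$$\{u\in\mathcal Y:\ |t|\,d(u)<c\,\theta_p\}$$
*the functions $f\circ F_t$ and $g\circ F_t$ are of class $C^1_2$, and (1.1) holds at every point.*

*Proof.* Take $c=1/(4\kappa_4C_M)$ and $\bar p=\min(p,4)$, so that $\theta_{\bar p}\ge\theta_p/2$. Given $u$ in the stated set, choose $\rho>d(u)$ with $|t|\rho<c\theta_p$. Choose $\zeta\in C(M)$ with $\|\omega_u-\zeta\|_{L^\infty}<\rho$. Then
$$\mathcal V=\{v\in\mathcal Y:\ \|\omega_v-\zeta\|_{L^\infty}<\rho,\ \ \|v\|_{L^2}<\|u\|_{L^2}+1\}$$
is a bounded convex open neighborhood of $u$. Give it the $H^1$ metric. The heat semigroup is a contraction on $L^\infty$, and $e^{\varepsilon\Delta}\zeta\to\zeta$ uniformly. Hence (2.6) shows that $\mathcal V\cap E$ is dense in $\mathcal V$.

Let $I$ be the interval between $0$ and $t$. As $v$ ranges over $\mathcal V$ and $\tau$ over $I$, the functions $\zeta\circ\eta_\tau^{-1}$ are bounded and equicontinuous. Each of them is therefore within $\rho$, in $L^\infty$, of one of finitely many smooth functions. So each $\omega_{F_\tau v}$ is within $2\rho$ of one of these functions. By (2.2), (2.5) and conservation of energy, (2.4) holds uniformly on $\mathcal V$ with $\beta=2C_M\rho$. Moreover,
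$$\kappa_{\bar p}\,\beta\,|I|<\theta_p/2\le\theta_{\bar p}.$$

Proposition 5.1 and the extension principle now define a continuous map $(v,w)\mapsto S(0,t;v)w$ from $\mathcal V\times L^{\bar p}_\sigma$ to $L^2_\sigma$. Since $F_t$ preserves bounded convergence, both $f\circ F_t$ and the field (5.5) are continuous on $\mathcal V$. Formula (2.7) for $f\circ F_t$ holds at smooth points, as in Theorem 5.3, and extends to $\mathcal V$ by density. Thus $f\circ F_t$ is of class $C^1_2$ near $u$, with gradient (5.5).

Finally, (5.6) passes to the limit from smooth data. The vorticities are bounded in $L^\infty$ and converge in measure, while the other two arguments converge in $L^2$. ∎

**Sharpness.** Let $M=(\mathbb R/2\mathbb Z)^2$ and $Q=(0,1)^2$. Solve $-\Delta\psi=1$ in $Q$ with $\psi=0$ on $\partial Q$, and extend $\psi$ oddly in each variable. The field
$$u_*=\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi)$$
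is the steady flow of Bahouri and Chemin [1994]. Its vorticity is $\pm1$ in a checkerboard pattern, so $d(u_*)=1$. Its particle flow $\eta_t=(\eta_t^1,\eta_t^2)$ restricts to a smooth diffeomorphism of $Q$.

**Theorem 6.2.** *Let $2<p\le\infty$ and $t>\pi\log\frac1{1-\theta_p}$; it suffices that $t\ge\frac92\theta_p$. There is a field $w\in L^p_\sigma$, continuous if $p=\infty$, such that $\ell_w\circ F_t$ has no $L^2$ gradient at $u_*$. More precisely, no $y\in L^2_\sigma$ satisfies*
$$\frac d{d\varepsilon}\Big|_0\ell_w\big(F_t(u_*+\varepsilon v)\big)=\langle y,v\rangle\qquad\text{for all }v\in E.$$

*Proof.* By our convention, $L^\infty_\sigma$ is the uniform closure of $E$, so its elements are continuous. Suppose that a gradient $y=Tw$ exists for every $w\in L^p_\sigma$. Then $T$ is linear. For each $v\in E$, the functional $w\mapsto\langle Tw,v\rangle$ is a pointwise limit of bounded linear functionals, and so is bounded. The closed graph theorem shows that $T:L^p_\sigma\to L^2_\sigma$ is bounded.

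We compute $Tw$ for $w=\nabla^\perp\phi$ with $\phi\in C_c^\infty(Q)$. Here $\ell_w(u)=\int\omega_u\phi$. Let $\eta^\varepsilon_t$ be the particle flow for the datum $u_*+\varepsilon v$. The inverse flows converge uniformly as $\varepsilon\to0$. So for small $\varepsilon$, the function $\phi\circ\eta_t^\varepsilon$ is supported in $Q$, where $\omega_{u_*}=1$. Hence
$$\ell_w\big(F_t(u_*+\varepsilon v)\big)=\int(\omega_{u_*}+\varepsilon\omega_v)\,\phi\circ\eta^\varepsilon_t=\int\phi+\varepsilon\int\omega_v\,\phi\circ\eta^\varepsilon_t.$$
It follows that $Tw=\nabla^\perp(\phi\circ\eta_t)$, and therefore
$$\|\nabla(\phi\circ\eta_t)\|_{L^2}\le C\|\nabla\phi\|_{L^p}.$$
Take $\phi=k^{-1}\chi\sin(kx_1)$ with $\chi\in C_c^\infty(Q)$, and let $k\to\infty$. This gives
$$\big\|\chi\,|\nabla\eta^1_t|\circ\eta_t^{-1}\big\|_{L^2}\le\sqrt2\,C\|\chi\|_{L^p}.$$
By the converse of Hölder's inequality and preservation of area,
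$$\nabla\eta_t^1\in L^{1/\theta_p}(Q). \tag{6.1}$$

We show that (6.1) is false. With $\xi=x_1+ix_2$, the function
$$\psi_0=-\tfrac12x_2^2-\tfrac1\pi\operatorname{Im}(\xi^2\log\xi)$$
satisfies $-\Delta\psi_0=1$ in the first quadrant and vanishes on both axes. By reflection, $\psi-\psi_0$ extends harmonically to a neighborhood of the origin. Thus, in $Q$ near the origin,
$$\nabla u_*(x)=\lambda(x)\begin{pmatrix}1&0\\0&-1\end{pmatrix}+O(1),\qquad\lambda(x)=\frac2\pi\log\frac1{|x|}. \tag{6.2}$$
Since $u_*(0)=0$, integration along a ray gives $|u_*(x)|\le|x|(\lambda(x)+C)$.

Let $x\in Q$ with $|x|<\rho$, and put $m(\tau)=\log(1/|\eta_\tau(x)|)$. While the path stays near the origin, $|m'|\le\frac2\pi m+C$, so
$$m(\tau)\ge e^{-2|\tau|/\pi}\log(1/\rho)-C.$$
For small $\rho$, this bound keeps the path near the origin for all $|\tau|\le t/2$. Set $\gamma=1-e^{-t/\pi}$, so that $\gamma>\theta_p$ by hypothesis. Then
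$$\int_{-t/2}^{t/2}\lambda(\eta_\tau(x))\,d\tau\ge2\gamma\log(1/\rho)-Ct.$$

Solve $Y'=\nabla u_*(\eta_\tau(x))Y$ with $Y(-t/2)=(1,0)$. For small $\rho$, the function $\lambda$ is large along the path. By (6.2), the cone $|Y_2|\le Y_1$ is then forward invariant, and inside it $Y_1'\ge(\lambda-C)Y_1$. Hence
$$\partial_1\eta^1_t\big(\eta_{-t/2}(x)\big)=Y_1(t/2)\ge c_t\,\rho^{-2\gamma}$$
for some $c_t>0$. This bound holds on a set of area $\pi\rho^2/4$. Therefore
$$\int_Q|\nabla\eta_t^1|^{1/\theta_p}\ge c'\rho^{\,2-2\gamma/\theta_p}\to\infty\qquad\text{as }\rho\to0,$$
contradicting (6.1). ∎

**Remark.** The scaling $F_t(\mu u)=\mu F_{\mu t}(u)$ gives such an example for every positive value of $d(u)$. On the torus, the time $c\,\theta_p/d(u)$ in Theorem 6.1 thus has the optimal dependence on both $p$ and $d(u)$.

## 7. Conclusions

The Euler equations are a Hamiltonian system on $H^s$ and, in two dimensions, on continuous vorticities, in the usual algebraic sense. There is a Poisson algebra of $C^1$ functions that separates points and contains the energy. Hamilton's equation holds along every solution, and the flow preserves the algebra and its bracket. None of these statements requires extra regularity of the point at which it is evaluated. For discontinuous bounded vorticity the Poisson property holds for a definite time, after which the gradient needed to form the bracket may cease to exist.

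Two questions remain. The observable in Theorem 6.2 can be chosen with a continuous gradient, but we do not know whether it can be chosen with a smooth one. Also, all of our estimates depend on (2.4) on a fixed domain. They do not reach vortex sheets, filaments or free boundaries, which Vasylkevych and Marsden proposed as further directions.
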